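\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,includehead,width=15.1cm,height=22.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bm}{\mathbf m}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
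\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The quantum KP equation on a torus]{The spectrum of the quantum Kadomtsev--Petviashvili equation on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The doubly periodic Kadomtsev--Petviashvili equation can be quantized as a gas of bosons of masses $1,2,3,\dots$ on a circle, which split and merge. Kozlowski, Sklyanin and Torrielli introduced this gas on the line and proposed a Bethe ansatz for it. We solve the spectral problem on the circle, in every sector of fixed total mass. For all real couplings of the interacting model we identify the eigenvectors with twisted traces on a shuffle algebra, and we include the Hamiltonian in a hierarchy of commuting self-adjoint operators. For almost all couplings we prove that the ordinary Bethe ansatz is complete: the nonresonant solutions of the Bethe equations label an orthogonal basis of eigenvectors. An example shows that exceptional couplings exist.
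\end{abstract}
\maketitle

\section{Introduction}

The \emph{Kadomtsev--Petviashvili (KP) equation}
$$\varphi_{t\sigma}-\varphi_{xx}-\beta(\varphi^2)_{\sigma\sigma}+\gamma\varphi_{\sigma\sigma\sigma\sigma}=0$$
is an integrable field theory in two space dimensions. If $\varphi$ is $2\pi$-periodic in $\sigma$, canonical quantization turns its Fourier modes into Bose fields $\Psi_m(x)$, $m\ge1$, with $[\Psi_m(x),\Psi_n^\dagger(y)]=\delta_{mn}\delta(x-y)$. The index $m$ plays the role of a mass, and the total mass $M$ is conserved. Up to a multiple of $M$, the Hamiltonian is
\begin{equation}\label{Hfield}
\begin{split}
H=\int dx\,\Big(&\sum_{m}\tfrac1m\,\partial_x\Psi_m^\dagger\,\partial_x\Psi_m+\gamma\sum_m(m^3-m)\Psi_m^\dagger\Psi_m\\
&+\beta\sum_{a,b}\sqrt{ab(a+b)}\,\big(\Psi_{a+b}^\dagger\Psi_a\Psi_b+\Psi_a^\dagger\Psi_b^\dagger\Psi_{a+b}\big)\Big).
\end{split}
\end{equation}
In this paper $x$ runs through a circle of length $L$, so that space is a torus. Then $H$ has discrete spectrum on the part $\cH_M$ of the Fock space with total mass $M$.

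The model was introduced, with $x\in\RR$, by Kozlowski, Sklyanin and Torrielli \cite{KST}. They proposed Bethe eigenfunctions with a cubic scattering factor and verified the consistency of their ansatz for $M\le8$. Paletta and Torrielli \cite{PT} recently returned to the model and studied its next conserved charges by direct computation. The same cubic factor appears in the Bethe equations of the affine Yangian of $\mathfrak{gl}_1$ and, in multiplicative form, of its quantum toroidal analogue \cite{Li,FJMM,LV}. As far as we know, it has remained open whether the Bethe equations give the spectrum of the periodic model, and whether that model has a full hierarchy of commuting self-adjoint charges.

For the repulsive Lieb--Liniger gas \cite{LL} on a circle, completeness was proved by Dorlas \cite{Do}. He combined a deformation of the coupling with the convexity argument of Yang and Yang \cite{YY}, which produces real Bethe roots. Convexity is not available for KP. The cubic scattering factor always contains an attractive factor, the roots can be complex, and the Bethe equations have continuous families of singular solutions.

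Here we state our result for the ordinary Bethe vectors. Put
$$P(u)=u^3+12\gamma u+4\beta^2=(u-h_1)(u-h_2)(u-h_3),\qquad \zeta(u)=P(u)/u .$$
A polynomial $Q(u)=\prod_{j=1}^M(u-v_j)$ is \emph{resonant} if $P(v_i-v_j)=0$ for some $i,j$. It \emph{solves the Bethe equations} if
\begin{equation}\label{bethe}
Q(u)\quad\text{divides}\quad T_Q(u):=e^{Lu}\prod_{a=1}^3Q(u+h_a)+\prod_{a=1}^3Q(u-h_a)
\end{equation}
as an entire function. For nonresonant $Q$ with distinct roots this says
\begin{equation}\label{bethe2}
e^{Lv_i}=\prod_{j\ne i}\frac{\zeta(v_i-v_j)}{\zeta(v_j-v_i)},\qquad i=1,\dots,M.
\end{equation}
The \emph{Bethe vector} $f_Q$ is defined in \S\ref{traces}. Its component with $M$ particles of mass one, at $0<x_1<\dots<x_M<L$, is
$$\sum_{\sigma\in S_M}\ \prod_{i<j}\zeta(v_{\sigma(i)}-v_{\sigma(j)})\ e^{v_{\sigma(1)}x_1+\dots+v_{\sigma(M)}x_M}.$$

\begin{theorem}\label{intro}
Fix $L>0$, and let $\beta\neq0$ and $\gamma$ be real. Let $Q$ run through the nonresonant solutions of \eqref{bethe} of degree $M$.
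\begin{enumerate}
\item The $f_Q$ are nonzero and pairwise orthogonal, and $Hf_Q=-\big(\sum_jv_j^2\big)f_Q$.
\item For Lebesgue almost all $(\beta,\gamma)$, the $f_Q$ form an orthogonal basis of $\cH_M$ for every $M$.
\end{enumerate}
\end{theorem}

Part (2) fails for some couplings (Example~\ref{wheel}). Theorem~\ref{mainA} describes the eigenvectors for all of them.

The proof has three steps. We write wave functions in matrix product form, as in \cite{AL,VC,MK}, with the matrices taken from a shuffle algebra. Periodic wave functions then correspond to twisted traces on this algebra. First, a zero curvature identity shows that the symmetric polynomials in the $-iv_j$ with real coefficients act on traces by symmetric operators. Second, the traces at $\beta=0$ deform to all orders in $\beta$, and analytic perturbation theory then shows that every eigenvector comes from a trace. Third, for suitable couplings we let $L$ tend to infinity along a branch of eigenvectors. The roots approach a union of strings, and this rules out resonances.

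Section~\ref{background} defines the Hamiltonian, the shuffle algebra and twisted traces. Section~\ref{main} contains the main theorems and their consequences. In Section~\ref{relations} we establish the algebraic facts that we need. The first two steps of the proof are carried out in Section~\ref{waves} and the third in Section~\ref{strings}.

\section{Background}\label{background}

\subsection{The Fock space and the Hamiltonian}
Let $\bm=(m_1,\dots,m_n)$ run through the compositions of $M\ge 1$. An element of $\cH_M$ is a family of functions $f_\bm\in L^2((\RR/L\ZZ)^n)$ which is invariant under simultaneous permutations of the masses and the positions. We normalize $f_\bm(x)=\langle0|\prod_i m_i^{-1/2}\Psi_{m_i}(x_i)|f\rangle$, so that
\begin{equation}\label{inner}
\langle f,g\rangle=\sum_\bm m_1\cdots m_n\int_{0<x_1<\dots<x_n<L}\overline{f_\bm}\,g_\bm\,dx .
\end{equation}
Write $\gamma_m=\gamma(m^3-m)$. The commutation relations turn \eqref{Hfield} into
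\begin{equation}\label{Hcomp}
\begin{split}
(Hf)_\bm=\sum_i\Big(-\frac{\partial_i^2}{m_i}+\gamma_{m_i}\Big)f_\bm&+\beta\sum_i\sum_{a+b=m_i}ab\,f_{\dots,a,b,\dots}(\dots,x_i,x_i,\dots)\\
&+2\beta\sum_{i<j}(m_i+m_j)\,\delta(x_i-x_j)\,f_{\bm^{ij}} .
\end{split}
\end{equation}
Here $a,b$ are positive integers, and in $f_{\bm^{ij}}$ the particles $i$ and $j$ are replaced by one particle of mass $m_i+m_j$ at $x_i$.

Formula \eqref{Hcomp} defines a Hermitian form $\mathfrak h$ on the families of Sobolev class $H^1$. Let $\mathfrak t$ be its kinetic part and $\mathfrak v$ the part containing $\beta$. The trace inequality gives, for every $\epsilon>0$,
\begin{equation}\label{formbound}
|\mathfrak v(f,f)|\le\epsilon\,\mathfrak t(f,f)+c_\epsilon\|f\|^2,
\end{equation}
and $c_\epsilon$ can be chosen uniformly for $L\ge1$. Thus $\mathfrak h$ is closed and bounded below, and it defines a self-adjoint operator $H$ with compact resolvent. Its domain consists of the $f$ of class $H^1$ for which the distributions \eqref{Hcomp} lie in $L^2$. After rescaling the circle to length one, $\mathfrak t$ and $\mathfrak v$ are fixed forms multiplied by $L^{-2}$ and $\beta L^{-1/2}$.

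Suppose that $L$ varies, or that $(\beta,\gamma)$ varies on a line. Then $H$ is a self-adjoint holomorphic family of type (B) in one parameter $s$. We will use the theorem of Rellich and Kato \cite[Ch.~VII, Theorem~3.9 and Remark~4.22]{Ka}: for such a family with compact resolvent there are real analytic eigenvalues $E_j(s)$ and eigenvectors $f_j(s)$, defined on the whole real parameter interval, such that the $f_j(s)$ form an orthonormal basis for each $s$. We call them the \emph{branches}.

The \emph{top component} $f^\tp$ of $f$ is the restriction of $f_{(1,\dots,1)}$ to $0<x_1<\dots<x_M<L$.

\begin{lemma}\label{top}
If $\beta\ne0$, an element of the domain of $H$ is determined by its top component.
\end{lemma}
\begin{proof}
Suppose that all components of $f$ with more than $n$ particles vanish, where $n<M$. For $\bm$ with $n+1$ parts, only the delta terms in \eqref{Hcomp} remain. They lie in $L^2$ only if they vanish. Hence the components with $n$ particles vanish too.
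\end{proof}

\subsection{The shuffle algebra}
In this subsection $\beta$ and $\gamma$ are indeterminates, and $K=\CC[\beta,\gamma]$. Let $R_M=\CC[v_1,\dots,v_M]^{S_M}$. The \emph{shuffle algebra} \cite{FO,SV} is $\bigoplus_{M\ge0}R_M\otimes K$ with the associative product
$$(FG)(v)=\sum_{I\sqcup J}F(v_I)\,G(v_J)\prod_{i\in I,\,j\in J}\zeta(v_i-v_j).$$
The sum is over all ways of distributing the variables, and its poles cancel. We call the number of variables the \emph{mass}. Ordinary multiplication by a symmetric polynomial $p$ is written $p\cdot F$.

Let $p_r=\sum_iv_i^r$. The operators $D_rF=p_r\cdot F$ and $\partial=\sum_i\partial/\partial v_i$ are derivations. We write $F'=D_1F$, $F^{(j)}=D_1^jF$ and $F(x)=e^{xD_1}F$. Let $e_r=v_1^r\in R_1$. The $R_M\otimes K$-linear map
$$\pi(g)=\sum_{\sigma\in S_M}\sigma\Big(g\prod_{i<j}\zeta(v_i-v_j)\Big),\qquad g\in K[v_1,\dots,v_M],$$
sends $v_1^{r_1}\cdots v_M^{r_M}$ to $e_{r_1}\cdots e_{r_M}$. Define
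\begin{equation}\label{Bdef}
B_1=e_0,\qquad B_{m+1}=-\frac{1}{2\beta m}\,[e_1,B_m].
\end{equation}
Since $\zeta$ is even modulo $\beta^2$, all commutators are divisible by $\beta^2$. So $B_m$ is a polynomial, and it is divisible by $\beta^{m-1}$.

Let $\cA=\bigoplus_M\cA_M$ be the $K$-subalgebra generated by all $B_m^{(j)}$. By \eqref{Bdef}, $\cA[\beta^{-1}]$ is generated by the $e_r$. It is a form of the positive half of the affine Yangian of $\mathfrak{gl}_1$ \cite{SV,Ts}, although we will not use this. In Proposition~\ref{PBW} we show that $\cA_M$ is a module over $R_M\otimes K$. It is finitely generated, being an ideal of that ring.

\subsection{Twisted traces}\label{traces}
Let $\Lambda$ be a commutative $K$-algebra of finite dimension over $\CC$. Unless stated otherwise, $\Lambda=\CC$ and $\beta,\gamma$ act by the given real couplings. A $K$-linear map $\tau\colon\cA_M\to\Lambda$ is a \emph{finite functional} if it vanishes on $\mathfrak a\cdot\cA_M$ for an ideal $\mathfrak a\subset R_M$ of finite codimension. The ring $R_M$ acts on finite functionals by $(p\tau)(F)=\tau(p\cdot F)$.

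The product map $\cA_{m_1}\otimes\dots\otimes\cA_{m_n}\to\cA_M$ is $R_M$-linear, and $R_{m_1}\otimes\dots\otimes R_{m_n}$ is finite over $R_M$. Therefore, for finite $\tau$, the series $\tau(F_1(x_1)\cdots F_n(x_n))$ satisfies an ordinary differential equation with constant coefficients in each variable. It is thus an \emph{exponential polynomial}, that is, a finite sum of polynomials times exponentials of linear forms. We put
\begin{equation}\label{ftau}
f^\tau_\bm(x)=\tau\big(B_{m_1}(x_1)\cdots B_{m_n}(x_n)\big).
\end{equation}

\begin{definition}
A finite functional $\tau$ is a \emph{twisted trace} if
$$\tau(FG)=\tau(G\,F(L))$$
for all $F\in\cA_k$, $G\in\cA_{M-k}$ and $1\le k\le M$.
\end{definition}

The twisted traces form an $R_M$-module. It is enough to check the condition for $F$ in a set of generators stable under $D_1$. So $\tau$ is a twisted trace if and only if
\begin{equation}\label{cyclic}
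f^\tau_{m_1,\dots,m_n}(x_1,\dots,x_n)=f^\tau_{m_2,\dots,m_n,m_1}(x_2,\dots,x_n,x_1+L)
\end{equation}
for all $\bm$. If $\beta$ is invertible in $\Lambda$, it is enough to check \eqref{cyclic} for $\bm=(1,\dots,1)$. For a twisted trace we restrict the functions \eqref{ftau} to $x_1<\dots<x_n<x_1+L$ and extend them by symmetry and periodicity. This defines $f^\tau\in\cH_M\otimes\Lambda$, and $f^\tau$ determines $\tau$.

For a monic polynomial $Q$ of degree $M$ we write $F(Q)$ for the value of a symmetric polynomial $F$ at the roots of $Q$. The \emph{Bethe vector} $f_Q$ is given by \eqref{ftau} for the functional $F\mapsto F(Q)$.

\section{Main theorems}\label{main}

In this section $\beta\ne0$ and $\gamma$ are real, and $L>0$. We begin with the result that holds for all such parameters.

\begin{theorem}\label{mainA}\leavevmode
\begin{enumerate}
\item The map $\tau\mapsto f^\tau$ is a bijection from the twisted traces on $\cA_M$ to the linear span of the eigenvectors of $H$ in $\cH_M$.
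\item The operators $I_rf^\tau=(-i)^rf^{p_r\tau}$, $r\ge1$, are symmetric and commute, and $I_2=H$.
\end{enumerate}
\end{theorem}

On top components $I_r$ acts as $\sum_j(-i\partial_j)^r$. The $I_r$ preserve the finite-dimensional eigenspaces of $H$. So their closures are commuting self-adjoint operators, and $\cH_M$ is the orthogonal sum of the joint eigenspaces
$$\cH_Q=\{f^\tau\mid p\tau=p(Q)\tau\text{ for all }p\in R_M\},$$
where $Q$ runs through the monic polynomials of degree $M$. For roots $a,b$ of $Q$ we draw an \emph{arrow} $a\to b$ if $P(a-b)=0$. Thus $Q$ is resonant if and only if there is an arrow.

\begin{theorem}\label{mainB}\leavevmode
\begin{enumerate}
\item Let $Q$ be nonresonant. If $Q$ solves \eqref{bethe}, then $\cH_Q=\CC f_Q\neq0$. Otherwise $\cH_Q=0$.
\item If $\cH_Q\ne0$, then every arrow between roots of $Q$ lies on an oriented cycle.
\end{enumerate}
\end{theorem}

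\begin{theorem}\label{mainC}
Fix $L$. The set of $(\beta,\gamma)$ for which $\cH_Q\ne0$ for some resonant $Q$, of any degree, is a countable union of closed sets of measure zero.
\end{theorem}

Theorem~\ref{intro} follows at once from these three statements. Self-adjointness also gives information on the Bethe equations themselves, as it does for the Gaudin model \cite{MTV}.

\begin{corollary}
The roots of a nonresonant solution of \eqref{bethe} are symmetric about the imaginary axis. If they are distinct, the Jacobian of the system \eqref{bethe2} is invertible there.
\end{corollary}
\begin{proof}
The eigenvalues $\sum_j(-iv_j)^r$ of the $I_r$ are real. This gives the first claim. Suppose that $\xi\ne0$ is in the kernel of the Jacobian. Then $v+\epsilon\xi$ solves \eqref{bethe2} modulo $\epsilon^2$, so the derivative at $v$ in the direction $\xi$ is a twisted trace $\tau$. We have $f^{p_r\tau}=p_r(Q)f^\tau+dp_r(\xi)f_Q$. As the roots are distinct, some $dp_r(\xi)$ is nonzero. This is impossible because $I_r$ is diagonalizable.
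\end{proof}

\begin{example}\label{wheel}
Resonant polynomials do occur. Suppose that $P$ has roots $h_{1,2}=\kappa/2\pm i\omega$ and $h_3=-\kappa$ with $\kappa,\omega>0$, as is the case for $\gamma\ge0$. Let $M=3$ and
$$v_1=\tfrac{\kappa}{2}+\tfrac{i\omega}{3},\qquad v_2=-\tfrac{2i\omega}{3},\qquad v_3=-\tfrac{\kappa}{2}+\tfrac{i\omega}{3}.$$
Then $v_1\to v_2\to v_3\to v_1$. Every term of $\pi(g)$ vanishes at $v$, and hence so does all of $\cA_3$. The directional derivatives at $v$ are therefore functionals with $p\tau=p(Q)\tau$. Using $\zeta(-h_a)=-8\beta^2/h_a$, we find that their top components are the functions
$$c_1e^{v_1x_1+v_3x_2+v_2x_3}+c_2e^{v_2x_1+v_1x_2+v_3x_3}+c_3e^{v_3x_1+v_2x_2+v_1x_3}$$
with $\sum_ac_a/P'(h_a)=0$. Condition \eqref{cyclic} says that $(c_1,c_2,c_3)$ is proportional to $(e^{Lv_1},e^{-Lv_3},1)$. Thus $\cH_Q\ne0$ whenever
$$2\re\big(e^{Lv_1}/P'(h_1)\big)+1/P'(h_3)=0,$$
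and this equation has infinitely many solutions $L>0$.
\end{example}

\begin{remark}
For resonant $Q$, Theorem~\ref{mainA} still describes $\cH_Q$ by finite linear algebra, namely by the conditions \eqref{cyclic} on the finite-dimensional space of functionals with $p\tau=p(Q)\tau$. We do not determine the exceptional set of Theorem~\ref{mainC} explicitly.
\end{remark}

\section{Relations in the shuffle algebra}\label{relations}

Here $\beta$ and $\gamma$ are again indeterminates. The relations \eqref{R12} below are those of Lehn \cite{Le} for the Nakajima operators and their derivatives; see also \cite{SV}. Together with \eqref{R3} they express the local consistency of the ansatz of \cite{KST}. We need them in every mass, so we include a proof.

\begin{proposition}\label{rel}
Put $S_m=\sum_{a+b=m}ab\,B_aB_b$. Then
\begin{gather}
[B_m,B_n]=0,\qquad [B_m',B_n]=-2\beta mn\,B_{m+n},\label{R12}\\
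D_2B_m=\tfrac1mB_m''-\gamma_mB_m-\beta S_m.\label{R3}
\end{gather}
\end{proposition}
\begin{proof}
Put $A=12\gamma$, $C=4\beta^2$ and $q_m=(-2\beta)^{m-1}B_m$, so that $[e_1,q_m]=mq_{m+1}$. Write $\{\psi\}_N=\sum_{a+b=N}\psi(a,b)q_aq_b$ and
$$r_N=D_2q_N-\tfrac1Nq_N''+\gamma_Nq_N-\tfrac C2\{ab\}_N .$$
We prove by induction on $N$ that $r_N=0$ and that
\begin{equation}\label{level}
[q_m,q_n]=0,\qquad[q_m',q_n]=mn\,q_N\qquad\text{for }m+n=N .
\end{equation}
Let $\Sigma=\sum_{i<j}(v_i-v_j)^2$. Direct computation gives
\begin{gather*}
q_2=2C,\qquad q_1q_1=2(\Sigma+A),\qquad q_3=3C^2(\Sigma+2A),\\
q_1q_2=q_2q_1=\tfrac C2(\Sigma+2A)(\Sigma+6A).
\end{gather*}
Since $p_2-p_1^2/N=\Sigma/N$ in mass $N$, this settles $N\le3$.

We record two consequences of the relations. Suppose that $r_m=r_n=0$ and that \eqref{level} holds up to mass $\ell=m+n$. Apply $D_2$ to the two identities \eqref{level}, and use $[F,G'']=[F,G]''-2[F',G]'+[F'',G]$. With $y_+=\max(y,0)$, this gives
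\begin{align}
[q_m'',q_n]&=\frac{2m^2n}{\ell}\,q_\ell',\label{second}\\
[q_m''',q_n]&=\frac{mn}{\ell}\Big(mn\,r_\ell+\frac{3m^2}{\ell}q_\ell''-\frac{Am^2n^2\ell}{4}q_\ell\label{third}\\
&\qquad\qquad+\frac C2\big\{mn\,ab-2m(a-m)_+^2b-2n(a-n)_+^2b\big\}_\ell\Big).\notag
\end{align}
Now let $N\ge4$, and assume the claim in smaller mass.

{\bf Step 1:} We prove \eqref{level}. Put
$$x_m=[q_m,q_{N-m}],\qquad y_m=[q_m',q_{N-m}]-m(N-m)q_N.$$
Then $y_1=0$ and $y_m-y_{N-m}=x_m'$. For $m\le N-2$, equation \eqref{second} gives
$$[e_2,q_m]=\tfrac{2m}{m+1}q_{m+1}',\qquad [e_1,q_m']=\tfrac{m(m-1)}{m+1}q'_{m+1}.$$
Let $m+n=N-1$. Apply $\ad e_1$ and $\ad e_2$ to $[q_m,q_n]=0$, and apply $\ad e_1$ to $[q_m',q_n]=mnq_{N-1}$. We obtain
$$mx_{m+1}+nx_m=0,\qquad\tfrac m{m+1}y_{m+1}=\tfrac n{n+1}y_{n+1},\qquad\tfrac{m(m-1)}{m+1}y_{m+1}+ny_m=0 .$$
As $y_{N-1}=-x_1'$, the second equation for $m=1$ gives $(N-1)y_2=-2(N-2)x_1'$. The second and third for $m=2$ give $y_{N-2}=-(N-2)y_2$, whence $(N-1)y_2=x_2'=-(N-2)x_1'$. Therefore $x_1'=0$, and so $x_1=y_2=0$. The first and third equations now show that all $x_m$ and $y_m$ vanish.

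{\bf Step 2:} We prove $r_N=0$. By Step 1, $\{\psi\}_\ell$ depends only on the symmetrization of $\psi$ for $\ell\le N$. So for $m=1$ and $\ell=n+1\le N$, equation \eqref{third} reads
\begin{equation}\label{e3}
[e_3,q_n]=\frac{n^2}{\ell}r_\ell+\frac{3n}{\ell^2}q_\ell''-\frac{An^3}{4}q_\ell+\frac{Cn}{2\ell}\{3ab-\ell\}_\ell .
\end{equation}
From now on let $n=N-2$ and $k=N-1$. In mass two we have $4[e_3,e_1]=q_2'''+Aq_2'-C(q_1q_1)'$. Combining this with \eqref{third} for $m=2$ gives
\begin{equation}\label{e31}
\frac1n\big[[e_3,e_1],q_n\big]=\frac nNr_N+\frac6{N^2}q_N''-\frac{A(n^2-1)}2q_N+\frac CN\{3ab-2N\}_N .
\end{equation}
We also have
\begin{align*}
[e_1,q_k'']&=\tfrac{k(N-4)}Nq_N''+[e_3,q_k],\\
[e_1,\{3ab-k\}_k]&=\{3ab(N-4)+3N-kn\}_N.
\end{align*}
Since $r_k=0$, the Jacobi identity $n[e_3,q_k]=[e_1,[e_3,q_n]]+[[e_3,e_1],q_n]$ becomes
\begin{align*}
\frac{k^2-3}{k^2}[e_3,q_k]={}&\frac{3(N-4)}{kN}q_N''-\frac{An^2k}4q_N\\
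&+\frac C{2k}\{3ab(N-4)+3N-kn\}_N+\frac1n\big[[e_3,e_1],q_n\big].
\end{align*}
Insert \eqref{e3} on the left and \eqref{e31} on the right. The terms in $q_N''$, $q_N$, $\{ab\}_N$ and $\{1\}_N$ cancel, and $(N-3)r_N=0$ remains.
\end{proof}

Let $V$ be the $K$-span of the $B_m^{(j)}$, and fix a total order on these generators.

\begin{proposition}\label{PBW}\leavevmode
\begin{enumerate}
\item We have $\partial V\subset V$, $[V,V]\subset\beta V+\beta^2\cA$ and $D_rV\subset V+\beta\cA$ for all $r$. In particular $\cA_M$ is an $R_M$-module.
\item The ordered monomials in the $B_m^{(j)}$ form a $K$-basis of $\cA$. Thus $\cA/\beta\cA$ is a polynomial ring over $\CC[\gamma]$ in the $B_m^{(j)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) From \eqref{Bdef} and $[e_0,B_m]=0$ we get $\partial B_m=0$, and hence $\partial B_m^{(j)}=jmB_m^{(j-1)}$. By \eqref{R3}, $W=\beta V+\beta^2\cA$ is stable under $D_1$ and $D_2$. By the Leibniz rule it suffices to show that $c_j=[B_m^{(j)},B_n]$ lies in $W$. We use induction on $m+n$ and then on $j$. The cases $j=0,1$ are \eqref{R12}. By \eqref{R3},
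\begin{align*}
D_2c_j={}&\big(\tfrac1m+\tfrac1n\big)c_{j+2}+\tfrac1n(c_j''-2c_{j+1}')-(\gamma_m+\gamma_n)c_j\\
&-\beta\big([S_m^{(j)},B_n]+[B_m^{(j)},S_n]\big).
\end{align*}
The last two commutators expand into commutators of generators of smaller total mass, so they lie in $\beta\cA$. Hence $c_{j+2}\in W$. In particular $[\cA,\cA]\subset\beta\cA$. Applying $D_r$ to \eqref{Bdef} now gives $D_rB_m\in V+\beta\cA$ by induction on $m$.

(2) Give $v_i,\beta,\gamma$ the degrees $2,3,4$. Then $\cA_M$ is graded in nonnegative degrees. The ordered monomials span it modulo $\beta$ by (1), so they span it.

For independence we may divide $B_m$ by $\beta^{m-1}$ and then specialize to $\beta=0$, $12\gamma=-1$. Call the result $\bar B_m$. Now $\zeta(u)=u^2-1$. In this proof a \emph{chain} is a set $\{z+1,\dots,z+m\}$. The value $a_m$ of $\bar B_m$ on a chain is independent of $z$. When we evaluate \eqref{Bdef} on a chain, the lowest order in $\beta$ comes from the two terms in which $e_1$ receives an end of the chain. This gives $a_{m+1}=-4a_m\prod_{j=2}^m(j^2-1)$, so $a_m\ne0$.

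Suppose that the specialized monomials satisfy a nontrivial linear relation. Among the partitions of $M$ formed by the masses of the monomials in it, choose one, $\lambda$, with the fewest parts. Evaluate on a union of generic chains of lengths $\lambda_i$. Since $\zeta(\pm1)=0$, no chain can be divided between two factors. So only monomials of type $\lambda$ survive. Up to a common nonzero factor, $\prod_i\bar B_{\lambda_i}^{(j_i)}$ takes the value $\prod_i s_i^{j_i}$, symmetrized over chains of equal length, where $s_i$ is the sum of the $i$-th chain. These functions are linearly independent, which is a contradiction.
\end{proof}

\section{Wave functions of twisted traces}\label{waves}

\begin{lemma}\label{eigen}
Let $\tau$ be a twisted trace with values in $\Lambda$. Then $f^\tau$ is continuous and piecewise smooth, and $Hf^\tau=-f^{p_2\tau}$ in the sense of \eqref{Hcomp}.
\end{lemma}
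\begin{proof}
Away from the diagonals the equation is \eqref{R3}. Consider a diagonal $x_i=x_j$ between particles of masses $m$ and $n$. By \eqref{cyclic} we may assume that they are adjacent in \eqref{ftau}. The function is continuous across the diagonal because $[B_m,B_n]=0$. Since $[B_m,B_n']=-[B_m',B_n]$, the kinetic operator produces $\delta(x_i-x_j)$ times the function obtained by replacing the two factors with
$$\big(\tfrac1m+\tfrac1n\big)[B_m',B_n]=-2\beta(m+n)B_{m+n}.$$
This cancels the delta term in \eqref{Hcomp}.
\end{proof}

\subsection{A zero curvature identity}
Let $\cB_m=\cA_m\otimes_K\cA_m$ and $\cB=\prod_{m\ge1}\cB_m$. By Proposition~\ref{PBW}, $\cB_m$ embeds in the polynomial ring $R_m\otimes R_m\otimes K$. We put
$$\Omega=\sum_{m\ge1}m\,B_m\otimes B_m,\qquad\delta_r=D_r\otimes1-(-1)^r\,1\otimes D_r,\qquad\nabla=\delta_1+[\Omega,\,\cdot\,].$$
The $\delta_r$ and $\nabla$ are derivations of $\cB$.

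\begin{proposition}\label{lax}
For every $r$ there is an $X_r\in\cB$ with $\delta_r\Omega=\nabla X_r$.
\end{proposition}
\begin{proof}
For $r=2$ take $X_2=\sum_m(B_m'\otimes B_m-B_m\otimes B_m')$. By Proposition~\ref{rel} both sides equal
$$\sum_m(B_m''\otimes B_m-B_m\otimes B_m'')+\beta\sum_mm\,(B_m\otimes S_m-S_m\otimes B_m).$$

For general $r$ we construct $X=X_r$ one mass at a time. Suppose that $Y=\delta_r\Omega-\nabla X$ vanishes in masses less than $M$. We must show that $Y_M\in\delta_1\cB_M$. For $M=1$ this holds because $v+w$ divides $v^r-(-w)^r$. Let $M\ge2$, and put $Z=\delta_rX_2-\delta_2X+[X,X_2]$. Since $\delta_2$ and $\delta_r$ commute,
$$\nabla Z=\delta_2Y-[Y,X_2].$$
The map $\delta_1$ is injective. So $Z$ vanishes in masses less than $M$, and $\delta_1Z_M=\delta_2Y_M$. In mass $M\geq2$ the operators $\delta_1$ and $\delta_2$ are multiplication by coprime polynomials. Hence $\delta_1$ divides the polynomial $Y_M$. By Taylor's formula the quotient is
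$$\sum_{k\ge1}\frac{(-\delta_1)^{k-1}(\partial\otimes1)^kY_M}{M^k\,k!},$$
which lies in $\cB_M$.
\end{proof}

\begin{corollary}\label{symm}
For real couplings and twisted traces $\tau,\tau'$ we have
$$\langle f^{p_r\tau},f^{\tau'}\rangle=(-1)^r\langle f^\tau,f^{p_r\tau'}\rangle.$$
\end{corollary}
\begin{proof}
The $B_m$ have real coefficients, so $\bar\tau(F)=\overline{\tau(\bar F)}$ is a twisted trace. For $Z\in\cB$ write $Z(x)=e^{x\del_1}Z$, where $\del_1=\delta_1$. By \eqref{inner},
$$\langle f^\tau,f^{\tau'}\rangle=\sum_n\int_{0<x_1<\dots<x_n<L}(\bar\tau\otimes\tau')\big(\Omega(x_1)\cdots\Omega(x_n)\big)\,dx,$$
where the functional is applied to the part of mass $M$. The difference of the two sides of the claim is obtained by replacing one factor $\Omega$, in all possible ways, with $\delta_r\Omega=\delta_1X_r+[\Omega,X_r]$. Integrate each term containing $\delta_1X_r$ over the position of that factor. The contributions from its collisions with a neighbour cancel the terms containing $[\Omega,X_r]$. What remains are integrals of
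$$(\bar\tau\otimes\tau')\big(\Omega(x_1)\cdots\Omega(x_n)X_r(L)-X_r(0)\Omega(x_1)\cdots\Omega(x_n)\big),$$
and these vanish by the trace property.
\end{proof}

\subsection{Deformation from the free gas}
Fix a real $\gamma$. Let $\Lambda_k=\CC[t]/(t^k)$, with $\beta$ acting as $t$, and let $\cT_k$ be the space of twisted traces with values in $\Lambda_k$.

By Proposition~\ref{PBW}(2), a $K$-linear map $\cA_M\to\Lambda_1$ is the same as a symmetric family of power series \eqref{ftau}. By part (1), $R_M$ acts on each of these series through differential operators with constant coefficients. So the finite functionals with values in $\Lambda_1$ are exactly the symmetric families of exponential polynomials. The elements of $\cT_1$ are the periodic ones, that is, the finite sums of eigenvectors of the free Hamiltonian.

\begin{lemma}\label{lift}
The reduction map $\cT_{k+1}\to\cT_k$ is surjective.
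\end{lemma}
\begin{proof}
Let $\tau\in\cT_k$. We first lift it to a finite functional. The module $N=\cA_M\otimes_K\Lambda_{k+1}$ is free over $\Lambda_{k+1}$ and finitely generated over $R_M$. Taking the coefficient of $t^k$ identifies $\Lambda_{k+1}$-linear forms on $N$ with $\CC$-linear forms. Reduction then becomes restriction to $tN\cong N/t^kN$. The form on $tN$ given by $\tau$ vanishes on $\mathfrak a\cdot tN$ for an ideal $\mathfrak a$ of finite codimension. By the Artin--Rees lemma, $tN\cap\mathfrak a^s\cdot N\subset\mathfrak a\cdot tN$ for some $s$. So the form extends to $N/\mathfrak a^s\cdot N$. Let $\tilde\tau$ be the resulting lift.

The defect $c(F,G)=t^{-k}\big(\tilde\tau(GF(L))-\tilde\tau(FG)\big)$ takes values in $\CC$. It depends only on the classes of $F$ and $G$ in the commutative ring $\cA/\beta\cA$, and it satisfies
\begin{equation}\label{cocycle}
c(F_1F_2,G)=c(F_1,F_2G)+c(F_2,GF_1(L)).
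\end{equation}
For each $\bm$ consider the exponential polynomials
$$g_{\bm,i}=c\Big(B_{m_i}(x_i),\prod_{j\ne i}B_{m_j}(x_j)\Big).$$
Let $T_i$ be the shift of $x_i$ by $L$. The left side of \eqref{cocycle} is symmetric in $F_1$ and $F_2$, so $(T_i-1)g_{\bm,j}=(T_j-1)g_{\bm,i}$. On exponential polynomials in one variable, $T_1-1$ is surjective. By the K\"unneth formula there is therefore an exponential polynomial $g_\bm$ with $(T_i-1)g_\bm=g_{\bm,i}$ for all $i$. After averaging over permutations the family $(g_\bm)$ is symmetric, and it defines a finite functional $\tau_0$ with values in $\Lambda_1$. Then $\tilde\tau-t^k\tau_0$ satisfies \eqref{cyclic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
By Lemma~\ref{eigen}, each $f^\tau$ lies in a finite-dimensional $H$-stable subspace of the domain of $H$. So it is a sum of eigenvectors. Part (2) follows from Lemma~\ref{eigen} and Corollary~\ref{symm}. It remains to show that every eigenvector comes from a twisted trace.

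Let $E_j(t)$, $f_j(t)$ be the branches for the coupling $\beta=t\in\RR$. Fix an eigenvalue $E$ at $t=0$, and let $f_1,\dots,f_d$ be the branches with $E_j(0)=E$.

{\bf Step 1:} Let $\cT_k(E)\subset\cT_k$ be the generalized eigenspace of $-p_2$ for $E$. We claim that
\begin{equation}\label{formal}
\{f^\tau\mid\tau\in\cT_k(E)\}=\Lambda_kf_1(t)+\dots+\Lambda_kf_d(t)\quad\text{in }\cH_M\otimes\Lambda_k .
\end{equation}
Represent each $f^\tau$ by a polynomial in $t$. For small real $t$, Lemma~\ref{eigen} gives
$$\mathfrak h(g,f^\tau)=-\langle g,f^{p_2\tau}\rangle+O(t^k\|g\|_{H^1}).$$
Each branch is bounded in $H^1$ near $t=0$, by \eqref{formbound}. So $a_j(\tau)=\langle f_j(t),f^\tau\rangle\in\Lambda_k$ satisfies $a_j(-p_2\tau)=E_j(t)a_j(\tau)$. If $E_j(0)\ne E$, then $E_j(t)-E$ is a unit, and $a_j$ vanishes on $\cT_k(E)$. Hence $f^\tau-\sum_{j\le d}a_j(\tau)f_j(t)$ is orthogonal to all branches modulo $t^k$. Its lowest nonzero coefficient would be orthogonal to all $f_j(0)$, so it vanishes. This proves one inclusion in \eqref{formal}.

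The operator $p_2$ is locally finite, so $\cT_k(E)\to\cT_1(E)$ is surjective by Lemma~\ref{lift}. Thus the two sides of \eqref{formal} agree modulo $t$, and the claim follows from Nakayama's lemma.

{\bf Step 2:} Let $u(t)$ be the column of top components $u_j(t)=f_j(t)^\tp$, $j\le d$. It is a real analytic family of distributions. We show that it extends to a real analytic function of $(t,x)\in\RR\times\RR^M$.

Let $p\in R_M$. Since $p(\partial_x)(f^\tau)^\tp=(f^{p\tau})^\tp$, Step 1 shows that the equation
\begin{equation}\label{system}
p(\partial_x)u(t)=A_p(t)u(t)
\end{equation}
has a matrix solution $A_p$ modulo every power of $t$. For $t\ne0$ the $u_j(t)$ are linearly independent, by Lemma~\ref{top}. Pairing \eqref{system} with $d$ suitable test functions and applying Cramer's rule therefore defines a matrix $A_p(t)$ which is meromorphic along $\RR$. For large $k$ it agrees with the solution modulo $t^k$ up to $O(t^{k-\nu})$, where $\nu$ is the order at $0$ of the Cramer determinant. So it has no pole at $0$, and it satisfies \eqref{system} to infinite order there, hence identically. By linear independence it has no other real pole either.

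Choose a basis $g_\alpha$ of $\CC[v_1,\dots,v_M]$ over $R_M$ that contains $1$. By \eqref{system}, the vector $U=(g_\alpha(\partial_x)u_j)$ satisfies a system $\partial_iU=N_i(t)U$, with commuting real analytic matrices $N_i(t)$ independent of $x$. Thus $U=\exp(\sum_ix_iN_i(t))U_0(t)$. Pairing $\exp(-\sum_ix_iN_i(t))U$ with a test function shows that $U_0$ is real analytic. This gives the extension.

{\bf Step 3:} Fix $j\le d$. By Step 1, the function $u_j(t,x)$ agrees modulo $t^k$ with $f^\tau_{(1,\dots,1)}(x)$ for some $\tau\in\cT_k$, and this is true for every $k$. By analyticity two statements follow for all real $t$. First, $u_j(t,x)$ satisfies \eqref{cyclic}. Second, $g(\partial_x)u_j(t,0)=0$ whenever $g\in K[v_1,\dots,v_M]$ has $\pi(g)=0$; here the coefficients of $g$ are evaluated at $(t,\gamma)$.

Now let $t\ne0$. For $F\in\cA_M$ write $\beta^sF=\pi(g)$, and put $\tau(F)=t^{-s}g(\partial_x)u_j(t,0)$. This is well defined by the second statement. It is a finite functional by \eqref{system}, and a twisted trace by the first statement. The vectors $f^\tau$ and $f_j(t)$ have the same top component, so they are equal by Lemma~\ref{top}. Every eigenvector is a finite linear combination of branches, and the theorem follows.
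\end{proof}

\section{Bethe equations and strings}\label{strings}

\subsection{Words}
Let $\beta\ne0$, and fix a monic $Q$ of degree $M$. Let $\tau\neq0$ be a functional with $p\tau=p(Q)\tau$ for all $p\in R_M$. It is determined by $\phi=\tau\circ\pi$, which is a linear form on the finite-dimensional algebra
$$\cO_Q=\CC[v_1,\dots,v_M]\big/\big(p-p(Q)\mid p\in R_M\big).$$
This algebra is a product of local algebras, one for each ordering $w=(w_1,\dots,w_M)$ of the roots of $Q$. We call these orderings \emph{words}. The \emph{support} of $\tau$ is the set of words on whose local algebra $\phi$ is nonzero. Functions that are holomorphic near all words define elements of $\cO_Q$.

Put $J(g)=\sum_\sigma\sgn(\sigma)\sigma(g)\big/\prod_{i<j}(v_i-v_j)$. We will use the classical fact that $\CC[v_1,\dots,v_M]$ is free over $R_M$, and that $(g,g')\mapsto J(gg')$ is a perfect $R_M$-bilinear pairing on it \cite{De}.

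Let $(\rho_kg)(v)=g(v_{M-k+1},\dots,v_M,v_1,\dots,v_{M-k})$. The trace condition reads
\begin{equation}\label{rot}
\phi(g)=\phi\big(\rho_k(e^{L(v_1+\dots+v_k)}g)\big)\qquad\text{for all }g,
\end{equation}
and the case $k=1$ implies the others. Put $P_k^\pm=\prod_{i\le k<j}P(\pm(v_i-v_j))$, and let $\sigma_i$ exchange $v_i$ and $v_{i+1}$. Since $\zeta(u)P(-u)$ is an odd function, the definition of $\pi$ gives
\begin{align}
\pi\big(P(v_{i+1}-v_i)\,g\big)&=-\pi\big(P(v_{i+1}-v_i)\,\sigma_ig\big),\label{swap}\\
\pi\big(\rho_k(P_k^+g)\big)&=(-1)^{k(M-k)}\pi(P_k^-g).\label{block}
\end{align}
By \eqref{block}, condition \eqref{rot} for the function $P_k^+g$ is equivalent to
\begin{equation}\label{blockbethe}
\phi\Big(g\big(e^{L(v_1+\dots+v_k)}P_k^--(-1)^{k(M-k)}P_k^+\big)\Big)=0 .
\end{equation}

\begin{lemma}\label{cut}
Suppose that $\cH_Q\ne0$. Let $I$ be a set of roots of $Q$, each taken with its full multiplicity, such that no arrow leaves $I$. Then no arrow enters $I$, and
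$$\prod_{a\in I}e^{La}=\pm\prod_{a\in I,\ b\notin I}\frac{P(a-b)}{P(b-a)}.$$
In particular the real parts of the roots of $Q$ have sum zero.
\end{lemma}
\begin{proof}
Take a nonzero twisted trace belonging to $Q$. Suppose that a word in its support has adjacent letters $b,a$ with $b\notin I$ and $a\in I$. Then $P(a-b)\ne0$. By \eqref{swap}, the word with these letters exchanged is also in the support. So some word in the support begins with the $k$ letters of $I$. The factor multiplying $g$ in \eqref{blockbethe} must vanish at this word, whereas $P_k^+$ does not. This proves the first assertion. For the last one, let $I$ consist of all roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
(2) Given an arrow $b\to a$, let $I$ be the set of roots that can be reached from $a$. By Lemma~\ref{cut} we have $b\in I$.

(1) The polynomial $\Theta=\prod_{i\ne j}P(v_i-v_j)$ lies in $\cA_M$, because
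$$M!\,\Theta=\pi\Big(\prod_{i<j}(v_i-v_j)P(v_j-v_i)\Big).$$
We have $\Theta(Q)\ne0$. If $p\tau=p(Q)\tau$ for all $p$, then $\Theta(Q)\tau(F)=\tau(\Theta\cdot F)=F(Q)\tau(\Theta)$. So $\tau$ is a multiple of the evaluation at $Q$, and this evaluation is nonzero. For it we have $\phi(g)=J\big(g\prod_{i<j}P(v_i-v_j)\big)(Q)$. All $P(v_i-v_j)$ are units in $\cO_Q$, so the pairing $\phi(gg')$ is nondegenerate on $\cO_Q$.

As $P_1^+$ is a unit, evaluation at $Q$ is a twisted trace if and only if \eqref{blockbethe} holds for $k=1$. In $\cO_Q$ the factor multiplying $g$ there equals $(-1)^MT_Q(v_1)/P(0)$. So the condition is $T_Q(v_1)=0$ in $\cO_Q$. This is \eqref{bethe}, because $\cO_Q$ is free over $\CC[v_1]/(Q(v_1))$.
\end{proof}

\subsection{Strings}
In this subsection we choose $h_1,h_2>0$ algebraically independent over $\QQ$, and we put $\kappa=h_1+h_2$. We take the couplings with $\beta>0$ for which
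\begin{equation}\label{special}
P(u)=(u+\kappa)(u-h_1)(u-h_2).
\end{equation}
Then $\beta$ and $\gamma$ are algebraically independent over $\QQ$. The basis of Proposition~\ref{PBW} is defined over $\QQ$, so it remains linearly independent at these values. Thus $K$-linear maps $\cA_M\to\CC$ are linear forms on the ideal $\cS=\pi(\CC[v_1,\dots,v_M])$ of $R_M$. The elements of $\cS$ satisfy the \emph{wheel conditions}: they vanish when three of the variables are $z,\ z+h_a,\ z+\kappa$ with $a=1$ or $2$. Indeed these three values form a cycle of arrows, so every term of $\pi(g)$ vanishes.

A \emph{string} of length $m$ and centre $z$ is the decreasing sequence $X=(X^+,X^+-\kappa,\dots,X^-)$ with $X^\pm=z\pm(m-1)\kappa/2$. A word $w$ is \emph{tempered} if $\re(w_1+\dots+w_k)\ge0$ for all $k$, with equality for $k=M$. This is the growth condition used in \cite{HO} for the gas with delta interaction on the line. The next proof combines the filtration by specializations of \cite{FHHSY,Ne} with an ordering of the strings as in \cite{Ze}.

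\begin{proposition}\label{tempered}
Let $\tau\ne0$ satisfy $p\tau=p(Q)\tau$ for all $p\in R_M$. If all words in its support are tempered, then the roots of $Q$ can be divided into strings with purely imaginary centres.
\end{proposition}
\begin{proof}
For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ of $M$, let $s_\lambda\colon R_M\to\CC[z_1,\dots,z_n]$ be the evaluation on strings $X_i$ of lengths $\lambda_i$ and centres $z_i$. We order partitions lexicographically. Put
\begin{gather*}
\theta_X(y)=(y-X^+-\kappa)(y-X^-+\kappa)\prod_{x\in X,\ x\ne X^+}(y-x-h_1)(y-x-h_2),\\
W_\lambda=\prod_{i<j}\ \prod_{y\in X_j}\theta_{X_i}(y).
\end{gather*}

{\bf Step 1:} \emph{If $F\in\cS$ and $s_\mu F=0$ for all $\mu>\lambda$, then $W_\lambda$ divides $s_\lambda F$.}

Substitute the strings one at a time, leaving the other variables free. After $X_1,\dots,X_i$ have been substituted, $F$ vanishes when a free variable $y$ prolongs $X_i$, because the partition with parts $\lambda_1,\dots,\lambda_{i-1},\lambda_i+1,1,\dots,1$ is greater than $\lambda$. At the other zeros of $\theta_{X_i}(y)$ it vanishes by the wheel conditions. These linear factors are distinct, and they are prime to the factors removed at earlier stages. So we can also divide by $\theta_{X_i}(y)$ for every free variable $y$.

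{\bf Step 2:} Suppose that the roots of $Q$ are divided into strings of lengths $\lambda_i$. Concatenate these strings in order of weakly increasing real part of the centre, keeping equal strings adjacent. Call the resulting word $w$. \emph{If $w$ is divided into subwords that are strings, with lengths forming a partition $\mu\ge\lambda$, then these subwords are the original ones.}

Let one of the subwords, $Y$, begin in the string $X$ and end in the string $X'$. Then
$$(|Y|-1)\kappa\le\re(X^+-X'^-)\le\tfrac12(|X|+|X'|-2)\kappa .$$
So $|Y|\le\lambda_1$, and equality forces $X$, $X'$ and $Y$ to be equal as sequences of numbers. In that case $Y$ lies within a block of equal strings of length $\lambda_1$. Since $\mu\ge\lambda$, the subwords of length $\lambda_1$ fill all such blocks. Within a block, for each letter the subwords are in bijection with the copies of the string. From one letter to the next, a subword can only stay in its copy or pass to a later one. So none of them changes its copy. We remove these blocks and conclude by induction.

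{\bf Step 3:} Let $z^0$ be the tuple of centres in Step 2. Let $Z(z)$ be the rational function $\prod_{i<j}\zeta(v_i-v_j)$, evaluated on strings with variable centres in the order of $w$. \emph{Then $W_\lambda/Z$ is regular at $z^0$.}

The pairs within one string contribute nonzero constants to $Z$. Let $X$ come before $Y$. Telescoping gives
\begin{align*}
\frac{\theta_X(y)}{\prod_{x\in X}\zeta(x-y)}&=\pm\frac{(X^--y)(X^--y-\kappa)}{(X^--y-h_1)(X^--y-h_2)},\\
\frac{\theta_Y(x)}{\prod_{y\in Y}\zeta(x-y)}&=\pm\frac{(x-Y^+)(x-Y^+-\kappa)}{(x-Y^+-h_1)(x-Y^+-h_2)}.
\end{align*}
If $W_\lambda$ contains the factors $\theta_X(y)$, then $|X|\ge|Y|$, and so $\re(X^--y)\le0$ at $z^0$ for all $y\in Y$. If it contains the factors $\theta_Y(x)$, then $|Y|\ge|X|$, and so $\re(x-Y^+)\le0$ for all $x\in X$. In both cases the denominators are nonzero.

{\bf Step 4:} Suppose that the conclusion of the proposition fails. Then every word $w$ as in Step 2 begins with a string whose centre has negative real part. So $w$ is not in the support of $\tau$.

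Complete all $R_M$-modules at $Q$. The completion of $\CC[v_1,\dots,v_M]$ is the product of the formal power series rings at the words. The completion of the target of $s_\lambda$ is the product of those at the points $z^0$ that give divisions of the roots. The form $\tau$ extends to $\widehat\cS$, and Step 1 remains valid because completion is exact.

Let $F\in\widehat\cS$ satisfy $s_\mu F=0$ for all $\mu>\lambda$. Take a point $z^0$, with its word $w$, and let $\Gamma$ be the group that permutes its equal strings. By Steps 1 and 3 there is a power series $G$ at $w$ whose restriction to the strings is $s_\lambda F/(|\Gamma|Z)$. We extend $G$ by zero at the other words. Then $\tau(\pi(G))=0$.

Since $\zeta(-\kappa)=0$, a term of $s_\mu\pi(G)$ vanishes unless each string appears in it in decreasing order. By Step 2, therefore, $s_\mu\pi(G)=0$ for $\mu>\lambda$. Likewise $s_\lambda\pi(G)$ vanishes except at the permutations of $z^0$, and at $z^0$ it equals $\sum_{\sigma\in\Gamma}\sigma(GZ)=s_\lambda F$. We subtract such an element $\pi(G)$ from $F$ for each $z^0$, up to permutation. This makes $s_\lambda F$ vanish and does not change $\tau(F)$.

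Starting from any $F$ and descending through all partitions, we reach $\lambda=(1,\dots,1)$, for which $s_\lambda$ is injective. Hence $\tau=0$, a contradiction.
\end{proof}

\begin{corollary}\label{largeL}
Take the couplings \eqref{special}, and fix $M$ and $E_0$. For all large $L$, every $Q$ of degree $M$ with $\cH_Q\ne0$ and $-p_2(Q)\le E_0$ is nonresonant.
\end{corollary}
\begin{proof}
Suppose that there are resonant examples $Q_n$ for $L_n\to\infty$. We first bound their roots. Assume that the real parts have a gap of length at least $2\kappa$, and let $I$ be the set of roots to the right of the gap. No arrow leaves $I$, and each quotient in Lemma~\ref{cut} has absolute value at most $27$. On the other hand
$$\sum_{a\in I}\re a=\frac1M\sum_{a\in I,\ b\notin I}\re(a-b)\ge\kappa.$$
For large $n$ this contradicts the lemma. So the real parts are bounded. The energy is $\sum_j(\im v_j)^2-\sum_j(\re v_j)^2$, so the imaginary parts are bounded too.

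Let $g_\alpha$ and $g_\alpha^*$ be dual bases for $J$. Choose a nonzero twisted trace for each $Q_n$, and scale the associated form $\phi_n$ so that $\max_\alpha|\phi_n(g_\alpha)|=1$. We have
\begin{equation}\label{dual}
\phi_n(g)=\sum_\alpha J(gg_\alpha^*)(Q_n)\,\phi_n(g_\alpha).
\end{equation}
Passing to a subsequence, we get $Q_n\to Q$ and $\phi_n\to\phi=\tau\circ\pi$, where $\tau\neq0$ and $p\tau=p(Q)\tau$. Let $U$ be a union of small disjoint discs around the roots of $Q$. For large $n$, formula \eqref{dual} holds for all $g$ holomorphic on $U^M$. It shows that $\phi_n(g_n)\to\phi(g)$ whenever $g_n\to g$ uniformly on $U^M$.

Let $w$ be a word for $Q$ with $\re(w_1+\dots+w_k)<0$. Let $g$ be a polynomial on the polydisc around $w$, and zero on the rest of $U^M$. If the discs are small, then $e^{L_n(v_1+\dots+v_k)}g\to0$ uniformly. So \eqref{rot} gives $\phi(g)=0$. Hence the support of $\tau$ is tempered.

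By Proposition~\ref{tempered} the real parts of the roots of $Q$ lie in $\frac\kappa2\ZZ$, which contains neither $h_1$ nor $h_2$. For large $n$, all arrows of $Q_n$ therefore have the form $a\to a+\kappa$. Such arrows cannot form a cycle. By Theorem~\ref{mainB}(2) there are no arrows, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainC}]
Call a triple $(\beta,\gamma,L)$ \emph{bad} if $\cH_Q\ne0$ for some resonant $Q$. Consider a family as in Section~\ref{background}, with parameter $s$, on which $\beta\ne0$. In each $\cH_M$ we collect the branches into finite groups with identical eigenvalue functions.

For all but countably many $s$, each group spans a whole eigenspace of $H$, and so its span is stable under $R_M$. The top components are linearly independent for every $s$. By Cramer's rule and Lemma~\ref{top}, the span is then stable for every $s$, and $R_M$ acts on it by real analytic matrices. The determinant of $\Theta=\prod_{i\ne j}P(v_i-v_j)$ on a group is thus a real analytic function of $s$. The parameter $s$ is bad if and only if one of these countably many determinants vanishes at $s$.

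First take the couplings \eqref{special}, and let $s=L$. For a branch $E(L)$, $f(L)$, the Hellmann--Feynman formula and \eqref{formbound} with $\epsilon=1$ give
$$L\,\frac{dE}{dL}=-2\,\mathfrak t(f,f)-\tfrac12\mathfrak v(f,f)\le-\tfrac34E+c\qquad(L\ge1),$$
with $c$ independent of $L$. So $E(L)$ is bounded above as $L\to\infty$. By Corollary~\ref{largeL}, no determinant vanishes identically. Hence some $L$ is not bad for these couplings.

Replacing $(\beta,\gamma,L)$ by $(\eta^{3/2}\beta,\eta^2\gamma,L/\eta)$, with $\eta>0$, multiplies $H$ by $\eta^2$. It multiplies the $v_j$ and the $h_a$ by $\eta$. So for the given $L$ there is a point $(\beta_0,\gamma_0)$ with $\beta_0>0$ which is not bad. Now let $(\beta,\gamma)$ move on a line through this point, within the half plane $\beta>0$. No determinant vanishes at $(\beta_0,\gamma_0)$, so the line contains only countably many bad points.

Finally, fix $M$ and $E_0$, and consider the couplings with $\beta>0$ for which a resonant $Q$ of degree $M$ occurs with energy at most $E_0$. This set is closed in the half plane. Indeed, along a convergent sequence of such couplings the unit eigenvectors are bounded in $H^1$. A subsequence converges in norm to an eigenvector, whose top component is nonzero by Lemma~\ref{top}. So the eigenvalues of all $p(\partial_x)$ converge, and the limit lies in $\cH_Q$ for a resonant $Q$. By Fubini's theorem in polar coordinates around $(\beta_0,\gamma_0)$, each of these sets has measure zero. The case $\beta<0$ reduces to $\beta>0$ by multiplying the components with $n$ particles by $(-1)^{M-n}$.
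\end{proof}

\end{document}
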